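\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\begin{document}

\title{On the momentum dependence of the $K^{\pm}$--meson production\\ from the quark--gluon plasma phase:\\ monotonicity and flow--independent inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ratio $R_{K^+K^-}=N_{K^+}/N_{K^-}$ is studied for kaons formed by coalescence in a thermalized quark--gluon plasma (QGP) with a light--quark chemical potential $\mu>0$. We prove that it increases strictly with the kaon momentum and tends to $e^{2\mu/T}$ from below. This holds for all $T$ and $\mu$ in two classes of models: three--dimensional coalescence with any quark masses and a Gaussian wave function of any width, and collinear recombination with an arbitrary wave function. The three--dimensional proof uses a necessary and sufficient condition for a convolution to preserve the monotonicity of a ratio. Fermi--Dirac distributions satisfy it for all masses exactly when $\mu/T\le 4/3+\ln 3$. For directly produced kaons we deduce $\langle P_\perp\rangle_{K^+}>\langle P_\perp\rangle_{K^-}$, whatever the collective flow and the space--like hadronization hypersurface of constant $T$ and $\mu$. An ideal hadron gas with the same $K^+$ excess obeys the opposite inequality. In the model of Berdnikov {\it et al.} at $T=175\,{\rm MeV}$ we obtain $1.613<R_{K^+K^-}<1.797$ for all momenta and all strange--quark masses, and $\langle P^2_\perp\rangle_{K^+}-\langle P^2_\perp\rangle_{K^-}>0.0083\,{\rm GeV}^2$.
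\end{abstract}

\newpage

\section{Introduction}

The quark--gluon plasma (QGP) formed in a heavy--ion collision is observed mainly through the hadrons into which it turns. One would therefore like to know which properties of these hadrons depend on their quark origin. Strange hadrons have long been regarded as suitable for this purpose [1].

Two descriptions of hadronization are widely used. In the statistical one the hadrons form an equilibrium gas [2]. In the other they arise by coalescence of valence quarks [3--7]. For Boltzmann distributions with a common flow, both give a ratio of $K^+$ to $K^-$ mesons which is a constant fixed by the fugacities. The value of this constant cannot tell them apart.

Berdnikov {\it et al.} [8] kept the Fermi--Dirac statistics of the quarks, so that the ratio became a function $R_{K^+K^-}(q,T)$ of the kaon 3--momentum. They found numerically that it varies around its limit $e^{2\mu/T}$, with $R_{K^+K^-}=1.80^{+0.04}_{-0.18}$ at $T=175\,{\rm MeV}$. A subsequent paper [9] gave a different limit, $1.520$, for the same integrals and parameters. We know of no general result on the shape of this function, or on what remains of it in an expanding plasma.

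We set $T=1$ except where units are displayed, and denote $\nu=\mu/T>0$ and $\lambda=e^{\nu}$. As in Ref.\,[8], strange quarks have zero chemical potential. The distribution functions of light quarks, light anti--quarks and strange (anti--)quarks are
\begin{equation}\label{1.1}
n_\pm(p)=f_{\pm\nu}\Big(\sqrt{p^2+m_q^2}\Big),\qquad
n_s(p)=f_0\Big(\sqrt{p^2+m_s^2}\Big),\qquad
f_\nu(E)=\frac{1}{e^{E-\nu}+1},
\end{equation}
with arbitrary $m_q,m_s\ge0$. We consider two models, both formulated in the local rest frame of the plasma.

In {\it model I} a hadron $X$ with 3--momentum $\vec q$ is produced with the multiplicity
\begin{equation}\label{1.2}
N_X(q)=C_X\int\prod_i\frac{d^3p_i}{(2\pi)^3}\,n_i(p_i)\,(2\pi)^3\delta\Big(\vec q-\sum_i\vec p_i\Big)
\exp\Big[-\sigma^2\sum_i\frac{(\vec p_i-x_i\vec q\,)^2}{x_i}\Big].
\end{equation}
Here $i$ labels the valence quarks, $x_i>0$, $\sum_i x_i=1$, and $\sigma\ge0$ measures the size of the hadron. The parameters are the same for a hadron and its anti--particle. At $\sigma=m_q=0$ and $C_K=3V_K$, where $V_K$ is a coalescence volume, this is the model of Ref.\,[8]. For $\sigma>0$ and $x_i=1/2$ it is the Gaussian model of Ref.\,[4], Eqs.(10) and (13).

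In {\it model II} the constituents of a kaon carry the fractions $x$ and $1-x$ of its 4--momentum:
\begin{equation}\label{1.3}
N_{K^\pm}(q)=C_K\int_0^1dx\,\Phi(x)\,f_{\pm\nu}(xE)\,f_0\big((1-x)E\big),\qquad E=\sqrt{q^2+M_K^2}.
\end{equation}
The squared wave function $\Phi$ is any probability distribution on $0<x<1$. This is the form of light--cone recombination [4,6]. For a $\delta$--function $\Phi$ it has the kinematics of equal--velocity combination [7].

Our aim is to prove two statements for both models. First,
\begin{equation}\label{1.4}
R_{K^+K^-}(q)\ \ \mbox{increases strictly with $q$},\qquad
\lambda<R_{K^+K^-}(q)<\lambda^2=R_{K^+K^-}(\infty).
\end{equation}
Second, the transverse momenta of directly produced kaons satisfy
\begin{equation}\label{1.5}
\langle P_\perp^\kappa\rangle_{K^+}>\langle P_\perp^\kappa\rangle_{K^-}\qquad\mbox{for all }\kappa\ge\tfrac12,
\end{equation}
for any flow on any space--like hypersurface of constant $T$ and $\mu$. We will also show that an ideal hadron gas reverses both the slope in Eq.(\ref{1.4}) and the inequality (\ref{1.5}).

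The material is arranged in the following way. In Section\,2 we find the convolutions which preserve the monotonicity of a ratio. In Section\,3 we apply this criterion to thermalized quarks. Section\,4 contains the proof of Eq.(\ref{1.4}), and Section\,5 extends the argument to pions and baryons. In Section\,6 we include the flow, prove Eq.(\ref{1.5}) and bound the size of the effect from below. Section\,7 gives numerical values. In the Conclusion we compare the results with earlier work and state their limits.

\section{Convolution of isotropic distribution functions}

Let $b(r)$ be positive, bounded, smooth for $0\le r<\infty$ and integrable in three dimensions. Let $a(k)\ge0$ be isotropic and integrable, with a non--zero integral. The angular integration in their convolution gives
\begin{equation}\label{2.1}
(a*b)(q)=\frac{2\pi}{q}\int_0^\infty dk\,k\,a(k)\,H(q,k),\qquad
H(q,k)=\int_{r_-}^{r_+}dr\,g(r),
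\end{equation}
where $g(r)=r\,b(r)$, $r_-=|q-k|$ and $r_+=q+k$. We say that $b$ {\it preserves monotonicity} if $[(\rho a)*b]/[a*b]$ is non--decreasing for every such $a$ and every bounded non--decreasing function $\rho(k)$.

Put $I_\rho(q)=\int dk\,k\,\rho\,a\,H(q,k)$ and $H_{ij}=H(q_i,k_j)$. Symmetrization in the two integration variables gives the composition formula of the theory of total positivity [10]:
\begin{multline}\label{2.2}
I_\rho(q_2)I_1(q_1)-I_\rho(q_1)I_1(q_2)\\
=\iint_{k_1<k_2}dk_1dk_2\,k_1k_2\,a(k_1)a(k_2)\,[\rho(k_2)-\rho(k_1)]\,[H_{11}H_{22}-H_{12}H_{21}].
\end{multline}
The kernel $H$ is positive and twice continuously differentiable for $q,k>0$. This includes $q=k$, because $g(0)=0$. For $q_1<q_2$ the sign of the last bracket is therefore that of
\begin{equation}\label{2.3}
\ln\frac{H_{11}H_{22}}{H_{12}H_{21}}=\int_{q_1}^{q_2}dq\int_{k_1}^{k_2}dk\,\frac{W}{H^2},\qquad
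W=H\,\partial_q\partial_kH-\partial_qH\,\partial_kH .
\end{equation}
Differentiating Eq.(\ref{2.1}) we get
\begin{equation}\label{2.4}
W=[g'(r_+)+g'(r_-)]\,H-g^2(r_+)+g^2(r_-).
\end{equation}

Now introduce
\[
U(r)=\frac{\Delta b}{b}=\frac{g''}{g},\qquad A(r)=\int_{r_-}^r g,\qquad B(r)=\int_r^{r_+}g .
\]
The product $AB$ vanishes at $r=r_\pm$, and $(AB)'=g\,(B-A)$. For $q\ne k$ two integrations by parts give
\begin{equation}\label{2.5}
\int_{r_-}^{r_+}dr\,U'AB=\int_{r_-}^{r_+}dr\,g''(A-B)
=\Big[g'(A-B)-g^2\Big]_{r_-}^{r_+}=W .
\end{equation}
Since $AB>0$ inside the interval, $U'\ge0$ implies $W\ge0$. Then $b$ preserves monotonicity by Eqs.(\ref{2.2}) and (\ref{2.3}).

Conversely, let $U'<0$ on an interval $[r_-,r_+]$ with $r_->0$. Then $W<0$ near the point $q=(r_++r_-)/2$, $k=(r_+-r_-)/2$. Take $a$ supported close to this $k$ and $\rho$ strictly increasing. Eq.(\ref{2.2}) shows that the ratio decreases near this $q$. Thus
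\begin{equation}\label{2.6}
b\ \mbox{preserves monotonicity}\quad\Longleftrightarrow\quad\frac{\Delta b}{b}\ \mbox{is non--decreasing in $r$}.
\end{equation}

Eqs.(\ref{2.2})--(\ref{2.5}) also give a strict version. If $U'>0$ except at isolated points, $a>0$, and $\rho$ is strictly increasing, then the ratio is strictly increasing.

\section{Thermalized quarks and anti--quarks}

Let $n=f_\nu(E)$ with $E=\sqrt{p^2+m^2}$. In this section $\nu$ may have either sign. Denote $h=1-n$ and $w=m^2/E^2$. From $dn/dE=-nh$, $|\nabla E|^2=1-w$ and $\Delta E=(2+w)/E$ we find
\begin{equation}\label{3.1}
U_n=\frac{\Delta n}{n}=h\Big[(1-2n)(1-w)-\frac{2+w}{E}\Big].
\end{equation}
Since $dw/dE=-2w/E$, the derivative of $U_n$ is linear in $w$:
\begin{equation}\label{3.2}
\frac{E^2}{h}\,\frac{dU_n}{dE}=(1-w)\,Q_0+w\,Q_1,
\end{equation}
where
\begin{equation}\label{3.3}
Q_0=n(3-4n)E^2-2nE+2,\qquad Q_1=5-(7n-2)E .
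\end{equation}
As $0\le w\le1$, it is enough to study these two functions. We assume
\begin{equation}\label{3.4}
\nu\le\nu_c=\frac43+\ln3=2.43\ldots
\end{equation}

The function $\ln[n/(1-n)]$ is convex for $n\ge1/2$, so there it lies above its tangent at $n=3/4$. Hence
\begin{equation}\label{3.5}
E=\nu-\ln\frac{n}{1-n}\le\nu_c-\ln3-\frac{16}{3}\Big(n-\frac34\Big)=\frac{16}{3}\,h\qquad(n\ge\tfrac12).
\end{equation}

We start with $Q_0/E^2=2t^2-2nt+n(3-4n)$, where $t=1/E$. The discriminant of this quadratic is $12n(3n-2)$, so $Q_0>0$ for $n<2/3$. For $n\ge2/3$, Eq.(\ref{3.5}) gives $t\ge3/(16h)\ge9/16>n/2$. The quadratic increases in this range, and substituting $t=3/(16h)$ we obtain
\begin{equation}\label{3.6}
\frac{Q_0}{E^2}\ge\frac{(1-4h)^2\,(9+24h-32h^2)}{128\,h^2}\ge0 .
\end{equation}
So $Q_0$ is positive except possibly at the single momentum where $n=3/4$.

Next, $Q_1$ is evidently positive for $n\le2/7$. In the remaining cases the first equality in Eq.(\ref{3.5}), or the bound itself, gives:
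\begin{itemize}
\item for $2/7<n\le1/3$: \ $7n-2\le1/3$ and $E<\nu_c+\ln(5/2)<4$;
\item for $1/3<n<1/2$: \ $7n-2<3/2$ and $E<\nu_c+\ln2<10/3$;
\item for $n\ge1/2$: \ $(7n-2)E\le\frac{16}{3}(7n-2)(1-n)\le\frac{100}{21}$.
\end{itemize}
In each case $(7n-2)E<5$. We conclude that under the condition (\ref{3.4}), and for every mass, $dU_n/dp>0$ with the exception of at most one point.

The constant $\nu_c$ cannot be increased. For $m=0$ and $\nu>\nu_c$ the value $n=3/4$ is reached at $E=\nu-\ln3>4/3$, and there $Q_0=2-3E/2<0$.

Finally, we include a Gaussian factor. For $b=n\,e^{-\gamma p^2}$ with $\gamma\ge0$ we have
\begin{equation}\label{3.7}
\frac{\Delta b}{b}=U_n+4\gamma^2p^2+4\gamma\,h\,\frac{p^2}{E}-6\gamma ,
\end{equation}
and every added term is non--decreasing in $p$. Therefore $n\,e^{-\gamma p^2}$ preserves monotonicity, in the strict sense, for all $m,\gamma\ge0$ and $\nu\le\nu_c$.

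\section{Multiplicities of the $K^{\pm}$--meson production}

The relation $\lambda^2f_{-\nu}-f_\nu=(\lambda^2-1)f_\nu f_{-\nu}$ shows that the ratio of quarks to anti--quarks at the energy $E$ is
\begin{equation}\label{4.1}
\rho=\frac{f_\nu}{f_{-\nu}}=\lambda^2-(\lambda^2-1)f_\nu .
\end{equation}
It increases strictly from $\lambda$ at $E=0$ to $\lambda^2$ at infinity, since the Pauli principle restricts slow quarks more than slow anti--quarks. In both models $R_{K^+K^-}$ is an average of $\rho$ with a positive weight, and the two bounds in Eq.(\ref{1.4}) follow. Monotonicity requires more, because this weight changes with $q$.

We begin with model I. On the support of the $\delta$--function in Eq.(\ref{1.2}),
\[
\sum_i\frac{(\vec p_i-x_i\vec q\,)^2}{x_i}=\sum_i\frac{p_i^2}{x_i}-q^2 .
\]
Up to a constant, $N_X(q)$ is thus $e^{\sigma^2q^2}$ times the convolution of the functions $n_i\,e^{-\sigma^2p^2/x_i}$. For kaons this gives
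\begin{equation}\label{4.2}
R_{K^+K^-}=\frac{(\rho a)*b}{a*b},\qquad a=n_-\,e^{-\sigma^2p^2/x_1},\qquad b=n_s\,e^{-\sigma^2p^2/x_2}.
\end{equation}
The strange quark has zero chemical potential, so $b$ satisfies Eq.(\ref{3.4}). By Sections\,2 and 3 the ratio increases strictly. No restriction on the chemical potential of the light quarks is needed.

To find the limit for $\sigma>0$, fix $L>0$. Light--quark momenta $k\le L$ contribute at most ${\rm const}\cdot b(q-L)$ to $a*b$. A ball of radius $1/2$ around $(L+3/2)\,\vec q/q$ contributes at least ${\rm const}\cdot b(q-L-1)$, with a positive constant independent of $q$. The Gaussian factor gives $b(q-L)/b(q-L-1)\to0$. Hence the weight moves to $k>L$ for every $L$, and $R_{K^+K^-}\to\lambda^2$.

For $\sigma=0$ we write the momenta of the constituents as $k,l=(q+t\pm qz)/2$. Then
\begin{equation}\label{4.3}
(n_\pm*n_s)(q)=\frac{\pi}{4}\int_0^\infty dt\int_{-1}^1dz\,\big[(q+t)^2-q^2z^2\big]\,n_\pm(k)\,n_s(l).
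\end{equation}
The product $e^{q+t}n_\pm(k)n_s(l)$ is bounded by $\lambda^{\pm1}$ and tends to this value for $|z|<1$. By dominated convergence $n_\pm*n_s\sim(\pi/3)\,\lambda^{\pm1}q^2e^{-q}$, so the limit is again $\lambda^2$. In the normalization of Ref.\,[8],
\begin{equation}\label{4.4}
N_{K^\pm}(q)\sim\frac{V_K\,T\,q^2}{8\pi^2}\,\lambda^{\pm1}\,e^{-q/T}\qquad(q\to\infty).
\end{equation}
The factor $q^2$ comes from configurations in which both constituents are fast. It is missing from Eq.(4.7) of Ref.\,[8] and from Eq.(2.3) of Ref.\,[9].

We turn to model II. Let $k=xE$ and $l=E-k$, and let $\langle\ldots\rangle$ denote the average with the normalized weight $\Phi(x)f_{-\nu}(k)f_0(l)$. Then $R_{K^+K^-}=\langle\rho(k)\rangle$. The operator $E\,\partial_E$ applied to the logarithm of the weight gives $D=kf_{-\nu}(k)+lf_0(l)$, up to terms independent of $x$. Averaging over two independent values of $x$ we can write
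\begin{equation}\label{4.5}
2E\,\frac{dR_{K^+K^-}}{dE}=\big\langle\big\langle\,k_1\rho_1'+k_2\rho_2'+(\rho_2-\rho_1)(D_2-D_1)\,\big\rangle\big\rangle ,
\end{equation}
where $\rho_i=\rho(k_i)$. We show that the averaged expression is positive at every point.

By symmetry we may take $k_2=k_1+d$ with $d\ge0$, so that $l_1=l_2+d$. As $f_0$ decreases,
\[
l_1f_0(l_1)-l_2f_0(l_2)\le d\,f_0(l_1)\le d\,e^{-d}.
\]
Consequently
\begin{equation}\label{4.6}
D_2-D_1\ge-k_1f_{-\nu}(k_1)-d\,e^{-d}.
\end{equation}
Eq.(\ref{4.1}) gives $\rho'=(\rho-1)f_\nu=\rho(\rho-1)f_{-\nu}$. Using $\rho_1\le\rho_2<\lambda^2\le\rho_1^2$ we obtain two estimates of the increment of $\rho$:
\begin{equation}\label{4.7}
\begin{split}
(\rho_2-\rho_1)\,f_{-\nu}(k_1)&\le(\rho_1^2-\rho_1)\,f_{-\nu}(k_1)=\rho_1',\\
\rho_2-\rho_1&=(\rho_1-1)\,f_\nu(k_2)\,(e^d-1)\le\rho_2'\,(e^d-1).
\end{split}
\end{equation}
We apply the first estimate to the first term of Eq.(\ref{4.6}) and the second estimate to the second term. The expression in Eq.(\ref{4.5}) is then at least
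\[
[k_2-d(1-e^{-d})]\,\rho_2'\ge k_1\rho_2'>0 .
\]
This proves monotonicity for every $\Phi$. Moreover, $e^Ef_{-\nu}(k)f_0(l)$ lies between two positive constants, and $\rho(xE)\to\lambda^2$ for each $x$. So $R_{K^+K^-}\to\lambda^2$, and Eq.(\ref{1.4}) is established for both models.

Monotonicity determines the exact range of the ratio, which is $R_{K^+K^-}(0)\le R_{K^+K^-}<\lambda^2$. For $\sigma=m_q=0$ the lower end has a bound in closed form. In this case $R_{K^+K^-}(0)$ is the average of $\rho$ with the weight $p^2n_-n_s$. The function $(1-f_0(p))/p$ decreases, because its logarithmic derivative is $f_0-1/p<0$. With $E=\sqrt{p^2+m_s^2}$ this gives
\begin{equation}\label{4.8}
\frac{d}{dp}\ln\frac{n_s(p)}{f_0(p)}=p\,\Big[\frac{1-f_0(p)}{p}-\frac{1-f_0(E)}{E}\Big]\ge0 .
\end{equation}
Two non--decreasing functions have a non--negative covariance. Hence $R_{K^+K^-}(0)$ is smallest at $m_s=0$, where the integrals are evaluated by means of $(\lambda-1)f_\nu f_0=\lambda f_0-f_\nu$. In terms of the Fermi integrals
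\[
F_j(\nu)=\frac{1}{\Gamma(j)}\int_0^\infty dp\,p^{j-1}f_\nu(p)
\]
we arrive at
\begin{equation}\label{4.9}
R_0=\frac{\lambda F_3(0)-F_3(\nu)}{\lambda F_3(-\nu)-F_3(0)}\le R_{K^+K^-}(q)<\lambda^2 .
\end{equation}
These are the best bounds valid for all $q$ and $m_s$. The integral of a convolution is the product of the integrals, so the ratio of the total multiplicities in this case is
\begin{equation}\label{4.10}
R_{\rm tot}=\frac{F_3(\nu)}{F_3(-\nu)} .
\end{equation}

For comparison, consider an ideal Bose gas of kaons with the chemical potentials $\pm\nu$, where $0<\nu<M_K$. It has the same limit $\lambda^2$, but
\begin{equation}\label{4.11}
R^{\rm gas}_{K^+K^-}=\frac{e^{E+\nu}-1}{e^{E-\nu}-1}=\lambda^2+\frac{\lambda^2-1}{e^{E-\nu}-1}
\end{equation}
decreases strictly with $q$.

\section{Multiplicities of the $\pi^+$--meson and baryon production}

In this section we use model I and assume $\nu\le\nu_c$. In terms of the baryon chemical potential $\mu_B=3\mu$, this holds up to $\mu_B/T=4+3\ln3\simeq7.3$.

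For $\sigma=m_q=0$ the ratio of kaons to pions is
\begin{equation}\label{5.1}
R_{K^+\pi^+}=\frac{V_K}{V_\pi}\,\frac{n_s*n_+}{n_-*n_+},\qquad
\frac{n_s}{n_-}=\frac{n_s}{f_0}\cdot\frac{\lambda e^p+1}{e^p+1}.
\end{equation}
The first factor in $n_s/n_-$ is non--decreasing by Eq.(\ref{4.8}) and does not exceed unity. The second increases strictly to $\lambda$. By Section\,3, $n_+$ preserves monotonicity, so $R_{K^+\pi^+}$ increases strictly with $q$. The argument of Eq.(\ref{4.3}) gives its limit, and therefore
\begin{equation}\label{5.2}
R_{K^+\pi^+}(0)\le R_{K^+\pi^+}(q)<\lambda\,\frac{V_K}{V_\pi}=R_{K^+\pi^+}(\infty).
\end{equation}

Now let $X$ be a baryon with $j\ge1$ light quarks and $3-j$ strange quarks, for any masses and any $\sigma$. We pass from $N_{\bar X}$ to $N_X$ by replacing $n_-$ with $n_+$ in one factor at a time. This represents $N_X/N_{\bar X}$ as a product of $j$ ratios of the form
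\[
\frac{(\rho a)*b_1*b_2}{a*b_1*b_2},
\]
where $b_1$ and $b_2$ belong to the class studied in Section\,3. Convolution with $b_1$ gives a bounded, strictly increasing ratio, and convolution with $b_2$ preserves this property. Thus
\begin{equation}\label{5.3}
\frac{N_X(q)}{N_{\bar X}(q)}\ \ \mbox{increases strictly with $q$},\qquad
\lambda^j<\frac{N_X(q)}{N_{\bar X}(q)}<\lambda^{2j}.
\end{equation}
This covers $p/\bar p$, $\Lambda/\bar\Lambda$ and $\Xi/\bar\Xi$.

\section{Transverse momenta in an expanding plasma}

The momentum $q$ is defined in the local rest frame and is not measured. We now derive consequences which do not require a knowledge of the flow.

Let hadronization take place on a space--like hypersurface $\Sigma$ with constant $T$ and $\mu$. The 4--velocity $u$ may vary over $\Sigma$ arbitrarily; we assume only that the averages below exist. For a hadron of mass $M$ the Cooper--Frye formula [11] reads
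\begin{equation}\label{6.1}
P^0\frac{dN}{d^3P}=\int_\Sigma d\Sigma\cdot P\;N(q),\qquad q=\sqrt{(u\cdot P)^2-M^2},
\end{equation}
up to a constant factor. We write $d\Sigma^\mu=(u\cdot d\Sigma)\,v^\mu$. In the local rest frame $v=(1,-\vec\beta\,)$ with $|\vec\beta\,|\le1$. The term with $\vec\beta$ drops out of the total multiplicity on integration over angles. The mean value of an observable $O(P)$ is therefore
\begin{equation}\label{6.2}
\langle O\rangle=\int_\Sigma d\omega\;\frac{\int d^3q\,N(q)\,\bar O(q)}{\int d^3q\,N(q)},\qquad
\bar O(q)=\int\frac{d\Omega}{4\pi}\,\frac{v\cdot P}{u\cdot P}\,O(P).
\end{equation}
Here $d\Omega$ refers to the direction of $\vec q$, and $d\omega=u\cdot d\Sigma/\!\int u\cdot d\Sigma$. Both $d\omega$ and $\bar O$ are the same for $K^+$ and $K^-$.

We need a condition under which $\bar O(q)$ increases for all $u$ and $v$. Regard $P/M$ as a point of the unit hyperboloid. Its metric is $d\eta^2+\sinh^2\eta\,d\Omega^2$, where $q=M\sinh\eta$. In this section $\nabla$ and $\Delta$ refer to that metric. For a constant 4--vector $c$, the function $\chi_c=c\cdot P/M$ satisfies
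\[
\Delta\chi_c=3\chi_c,\qquad|\nabla\chi_c|^2=\chi_c^2-c^2 .
\]
In particular, $\chi_u=\cosh\eta$, $\chi_v>0$ and $|\nabla\chi_v|\le\chi_v$. It follows that
\begin{equation}\label{6.3}
{\rm div}\Big[\chi_u^2\,\nabla\frac{\chi_vO}{\chi_u}\Big]
=\chi_u\,\big(\chi_v\,\Delta O+2\,\nabla\chi_v\cdot\nabla O\big)
\ge\chi_u\chi_v\,\big(\Delta O-2|\nabla O|\big).
\end{equation}
Integrating over the ball of radius $\eta$ centred at $u$ we get
\begin{equation}\label{6.4}
4\pi\sinh^2\eta\,\cosh^2\eta\;\frac{d\bar O}{d\eta}\ge\int_{\rm ball}dV\,\chi_u\chi_v\,\big(\Delta O-2|\nabla O|\big).
\end{equation}
So $\bar O$ increases strictly whenever $\Delta O>2|\nabla O|$ almost everywhere.

To apply this we put $P_\perp=M\sinh\xi$. In terms of $\xi$, the rapidity $y$ and the azimuth $\varphi$, the metric is $d\xi^2+\cosh^2\xi\,dy^2+\sinh^2\xi\,d\varphi^2$. For a function of $\xi$ alone, $\Delta O=O''+(\coth\xi+\tanh\xi)\,O'$. Taking $O=P_\perp^\kappa$ with $\kappa\ge1/2$ we find
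\begin{equation}\label{6.5}
\Delta O-2|\nabla O|=\kappa\,O\,\big(\kappa\coth^2\xi-2\coth\xi+2\big)\ge\frac{\kappa}{2}\,O\,(\coth\xi-2)^2 .
\end{equation}
Near the axis $\xi=0$ the second derivatives grow at most like $\xi^{\kappa-2}$. They are integrable with the measure $\xi\,d\xi$, so the axis gives no additional term in Eq.(\ref{6.4}). The transverse mass $M_\perp=M\cosh\xi$ also satisfies the condition, since
\[
\Delta\cosh\xi=2\cosh\xi+\sinh\xi\,\tanh\xi>2\sinh\xi .
\]

Let $\langle\ldots\rangle_-$ be the average over $q$ with the normalized weight $N_{K^-}(q)\,d^3q$, and abbreviate $R=R_{K^+K^-}$. Eq.(\ref{6.2}) gives
\begin{equation}\label{6.6}
\langle O\rangle_{K^+}-\langle O\rangle_{K^-}=\int_\Sigma d\omega\;
\frac{\langle R\,\bar O\rangle_--\langle R\rangle_-\langle\bar O\rangle_-}{\langle R\rangle_-}.
\end{equation}
The numerator is the covariance of two strictly increasing functions of $q$, and so it is positive. This proves Eq.(\ref{1.5}), together with $\langle M_\perp\rangle_{K^+}>\langle M_\perp\rangle_{K^-}$.

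For the hadron gas $R$ decreases by Eq.(\ref{4.11}), and all these inequalities are reversed. For Boltzmann distributions they become equalities. By Eq.(\ref{5.3}) the same proof shows that in model I, for $\nu\le\nu_c$, the baryons $p$, $\Lambda$ and $\Xi$ have larger moments than their anti--particles. For a boost--invariant source all the statements hold at each fixed rapidity, with $\Sigma$ taken per unit of space--time rapidity.

For $\kappa=2$ we can also bound the difference from below. A longitudinal boost and a rotation about the beam leave $P_\perp$ unchanged and bring $u$ to the form $(\cosh\theta,\sinh\theta,0,0)$ with $\theta\ge0$. Then $P_x=q_x\cosh\theta+E\sinh\theta$, $P_y=q_y$, and the weight in Eq.(\ref{6.2}) is $1+\vec\beta\cdot\vec q/E$. The angular average equals
\begin{equation}\label{6.7}
\overline{P_\perp^2}=M^2\sinh^2\theta+\frac{q^2}{3}\,\big(2\cosh2\theta+\beta_x\sinh2\theta\big).
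\end{equation}
The first term cancels between $K^+$ and $K^-$. The bracket is at least $2\cosh2\theta-\sinh2\theta\ge\sqrt3$. Hence, in both models,
\begin{equation}\label{6.8}
\langle P_\perp^2\rangle_{K^+}-\langle P_\perp^2\rangle_{K^-}\ge
\frac{\langle q^2\rangle_{K^+}-\langle q^2\rangle_{K^-}}{\sqrt3}>0 .
\end{equation}
The constant is optimal, since it is approached for $\tanh2\theta=1/2$ and $\beta_x\to-1$.

In model I with $\sigma=0$, the vector $\vec q$ is the sum of two independent isotropic momenta. Their mean squares add, and the strange quark drops out of the difference. For $m_q=0$ and any $m_s$ we obtain
\begin{equation}\label{6.9}
\langle P_\perp^2\rangle_{K^+}-\langle P_\perp^2\rangle_{K^-}\ge\delta
=4\sqrt3\;T^2\Big[\frac{F_5(\nu)}{F_3(\nu)}-\frac{F_5(-\nu)}{F_3(-\nu)}\Big].
\end{equation}

\section{Numerical analysis}

To compare with Ref.\,[8] we take its model, $\sigma=m_q=0$, and its chemical potential, which is defined by
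\[
\pi^2\nu+\nu^3=(\mu_0/T)^3,\qquad\mu_0=250\,{\rm MeV}.
\]
None of the preceding results depends on this choice. For $|\nu|<\pi$ the Fermi integrals have the expansion
\begin{equation}\label{7.1}
F_j(\nu)=\sum_{k\ge0}\zeta^*(j-k)\,\frac{\nu^k}{k!},\qquad\zeta^*(s)=(1-2^{1-s})\,\zeta(s),\qquad\zeta^*(1)=\ln2 .
\end{equation}
Substituting its first terms, through $\nu^6$, in Eqs.(\ref{4.9}), (\ref{4.10}) and (\ref{6.9}) gives the following values.

\begin{center}
\begin{tabular}{c|ccccc|c}
$T$ (MeV) & $\nu$ & $R_0$ & $R_{\rm tot}$ & $\lambda^2$ & $\delta$ (GeV$^2$) & range in Ref.\,[8]\\ \hline
160 & 0.3809 & 1.862 & 2.003 & 2.142 & 0.0091 & 1.84 -- 2.27\\
175 & 0.2929 & 1.614 & 1.706 & 1.796 & 0.0083 & 1.62 -- 1.84\\
190 & 0.2296 & 1.455 & 1.520 & 1.583 & 0.0077 & 1.45 -- 1.60
\end{tabular}
\end{center}

All three maxima quoted in Ref.\,[8] exceed $\lambda^2$, and its minimum at $160\,{\rm MeV}$ lies below $R_0$. These values are excluded by Eq.(\ref{4.9}). The limit $1.520$ given in Ref.\,[9] for $T=175\,{\rm MeV}$ lies below the whole allowed interval, while the limit $\lambda^2$ of Ref.\,[8] is confirmed. With $V_K/V_\pi\simeq0.110$ [8], Eq.(\ref{5.2}) gives the upper limit $0.147$ for $R_{K^+\pi^+}$ at this temperature.

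The ratio of total multiplicities is $R_{\rm tot}$, which is smaller than $\lambda^2$. If the experimental value $1.80\pm0.10$ used in Ref.\,[8] is read as such a ratio, Eq.(\ref{4.10}) gives $T=169^{+6}_{-5}\,{\rm MeV}$.

The variation of the ratio is not peculiar to massless quarks. In model II with $\Phi=\delta(x-1/2)$ and $M_K=500\,{\rm MeV}$ each constituent has the mass $250\,{\rm MeV}$, and $R_{K^+K^-}=\rho(E/2)$. At $T=175\,{\rm MeV}$ this rises from $1.60$ to $1.80$. The ratio (\ref{4.11}) for the hadron gas falls from $1.86$ to $1.80$.

As an indication of scale, consider a spectrum $dN/(M_\perp dM_\perp)\propto e^{-M_\perp/T^*}$, for which
\[
\langle P_\perp^2\rangle=\frac{2T^*\,(M_K^2+3M_KT^*+3T^{*2})}{M_K+T^*}.
\]
Near $T^*=230\,{\rm MeV}$ the value $\delta=0.0083\,{\rm GeV}^2$ corresponds to $T^*_{K^+}-T^*_{K^-}\simeq2.6\,{\rm MeV}$. For central Pb--Pb collisions at 40, 80 and 158\,GeV per nucleon, the NA49 Collaboration [12] reports $T^*_{K^+}=232\pm3$, $230\pm5$, $232\pm4\,{\rm MeV}$ and $T^*_{K^-}=226\pm3$, $217\pm3$, $226\pm9\,{\rm MeV}$. These errors are statistical, and each value has a systematic error of $6\,{\rm MeV}$. The differences have the sign given by coalescence. The errors are too large to establish the effect, and the data include decays and rescattering.

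\section{Conclusion}

We have shown that the Fermi statistics of the quarks fixes the sign of the momentum dependence of $R_{K^+K^-}$ in the models (\ref{1.2}) and (\ref{1.3}). The ratio increases strictly towards $e^{2\mu/T}$, so the variation around this value reported in Refs.\,[8,9] does not occur. Directly produced $K^+$ mesons then have larger transverse momenta than $K^-$ mesons, for any flow. An ideal hadron gas gives the opposite ordering. The sign of $\langle P_\perp\rangle_{K^+}-\langle P_\perp\rangle_{K^-}$ at hadronization thus separates the two mechanisms without a fit of $T$, $\mu$ or the flow.

The closest earlier work is Ref.\,[8], from which we took the convolution of Fermi--Dirac distributions. The wave functions come from the recombination models [4,6,7]. It is well known that for Boltzmann quarks the wave function hardly affects the shape of the spectra [6]. Section\,4 shows that in collinear recombination the sign of the full quantum--statistical correction to $R_{K^+K^-}$ is also independent of the wave function. The cancellation of flow in ratios of total multiplicities was discussed by Cleymans and Redlich [13]. Eqs.(\ref{1.5}) and (\ref{6.8}) are flow--independent statements about the spectra themselves. Equal slopes of strange baryons and anti--baryons have been taken as evidence for sudden hadronization [14]. In model I this equality is only approximate, and the sign of the deviation in the moments is fixed.

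On the mathematical side, Eq.(\ref{2.2}) and the role of log--concavity in one--dimensional convolutions are classical [10]. The Gaussian case of Eq.(\ref{2.6}) is the known monotone likelihood ratio property of the non--central $\chi^2$ distribution. Eq.(\ref{6.4}) adapts the classical growth of spherical means of subharmonic functions to the Cooper--Frye weight. We have not found the criterion (\ref{2.6}), the threshold $4/3+\ln3$ or the inequalities of Section\,6 in the literature. The threshold is sharp for the preservation of monotonicity. We do not claim that a particular baryon ratio ceases to be monotonic above it.

Our results concern direct production on a space--like hypersurface, with constant $T$ and $\mu$ and with equal distributions of $s$ and $\bar s$ quarks. They do not cover kernels with a finite width in the rest frame of the quark pair, such as those of Ref.\,[5], or resonance recombination [15]. Decays, hadronic rescattering and potentials [16], and a variation of $\mu$ over the hypersurface [17] can also split the spectra of particles and anti--particles. They must be accounted for before a measured splitting is attributed to quark coalescence.

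\end{document}
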